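\documentclass[12pt]{article}
\usepackage{amsmath}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large \bf Threshold amplitudes beyond one loop in a theory with broken
symmetry\\}
\vspace{0.3in}
{\bf Abstract}
\end{center}

The amplitude for a virtual scalar to produce $n$ particles at rest is
studied at every order of the loop expansion in $\lambda\phi^4$ theory with
broken reflection symmetry. The $L$-loop term in its logarithm is shown to
grow no faster than $n^{L+1}$, and the two-loop coefficient, that of
$\lambda^2n^3$, is found as an explicit integral. This fixes the
next-to-leading power of $n$ at every loop order. The coefficient has a
strictly positive imaginary part, contrary to an earlier claim that these
amplitudes are real to all orders. The coefficient for unbroken symmetry is
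also given.

\newpage

Threshold amplitudes are among the few quantities in multiparticle production
that can be calculated for arbitrary multiplicity. The tree graphs for
$A_n=\langle n|\phi(0)|0\rangle$ were summed by
recursion$^{\cite{v1,akp}}$ and by Brown's method of classical
solutions$^{\cite{brown}}$. The one-loop graphs were summed by
Voloshin$^{\cite{v2}}$ for unbroken symmetry and by Smith$^{\cite{smith}}$
for broken symmetry. For bosons of mass $M$, Smith's result is
\beq
A_n=n!\left(\frac{\lambda}{2M^2}\right)^{(n-1)/2}R_n,\qquad
R_n=1+B\lambda\,n(n-1),\qquad B=\frac{\sqrt3}{8\pi}.
\label{one}
\eeq
Voloshin$^{\cite{v3}}$ then argued that $R_n$ is real at every order in
$\lambda$.

Libanov, Rubakov, Son and Troitsky$^{\cite{lrst}}$ showed that the leading
terms $(\lambda n^2)^L$ of all loops sum to $\exp(B\lambda n^2)$, and
Libanov$^{\cite{lib}}$ extended this to general potentials. It was
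conjectured in ref.~\cite{lrst} that $\lambda\ln R_n$ becomes a function of
$\lambda n$ alone at weak coupling. Son$^{\cite{son}}$ proposed a
semiclassical method for this function, which rests on a hypothesis about the
limit of vanishing source. The method has been implemented numerically for
unbroken symmetry$^{\cite{dfl}}$. Similar exponentiation has been found in
quantum mechanics$^{\cite{js}}$ and for operators of large
charge$^{\cite{bcmr}}$. For $A_n$ itself, as far as we know, the analytic
results stop at $B\lambda n^2$ (see the summary in ref.~\cite{dfl}).

In this paper we derive the exponential form from perturbation theory and
calculate its next term. We find
\beq
\ln R_n=\sum_{L\ge1}\lambda^L\left[F_L\,n^{L+1}+O(n^L)\right],\qquad
F_1=B,\quad F_2=C,
\label{exp}
\eeq
\beq
C=\frac{27}{32\pi^3}\int_3^\infty dE\,\rho(E)\cot\pi(E-i0).
\label{C}
\eeq
Throughout, $O(\cdot)$ allows powers of logarithms. With $s_i=\omega_i^2-1$
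and $\omega_1+\omega_2+\omega_3=E$, the function $\rho$ is
\beq
\rho(E)=\int_{\omega_i\ge1,\ \Delta\ge0}d\omega_1\,d\omega_2\,
\frac{-T}{\prod_{i=1}^3s_i(4s_i+3)},
\label{rho}
\eeq
where
\begin{align}
T&=16s_1s_2s_3-3\Delta\,(1+s_1+s_2+s_3),\label{T}\\
\Delta&=2(s_1s_2+s_2s_3+s_3s_1)-s_1^2-s_2^2-s_3^2.\nonumber
\end{align}
With the coupling defined so that eq.~(\ref{one}) holds, the term of order
$\lambda^L$ in $R_n$ is therefore, for every $L\ge2$,
\beq
\lambda^L\left[\frac{B^L}{L!}\,n^{2L}
+\left(\frac{CB^{L-2}}{(L-2)!}-\frac{B^L}{(L-1)!}\right)n^{2L-1}
+O(n^{2L-2})\right].
\label{nlo}
\eeq

We also prove that $\rho(E)>0$ for all $E>3$, so that
\beq
{\rm Im}\,C=\frac{27}{32\pi^3}\sum_{j=4}^\infty\rho(j)>0.
\label{im}
\eeq
The two-loop amplitude thus has an absorptive part for all sufficiently large
$n$.

These are statements about the coefficients of the loop expansion, and we
make no claim about its convergence. Loop momenta that grow with $n$ are
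controlled by the standard power counting of the expansion by
regions$^{\cite{bs}}$, which we take as given.

\bigskip\bigskip

We set $M=1$ and consider the Lagrangian
\beq
{\cal L}=\frac12(\partial_\mu\phi)^2+\frac14\phi^2-\frac{\lambda}{4}\phi^4,
\eeq
dimensionally regularized, with the mass and the field renormalized on shell.
Put $g=2\lambda$ and $\phi=\chi/\sqrt g$.

We use Brown's method in operator form. The Yang--Feldman
equation$^{\cite{yf}}$ expresses the Heisenberg field as a series in the free
outgoing field. The sum $\sum_n z^n\langle n|/n!$ is a coherent state of that
field, and its effect is to add $ze^{it}$ to it. Define
\[
y=e^\tau=\tfrac12\sqrt g\,ze^{it},\qquad \partial=\partial/\partial\tau .
\]
Then
\beq
R_n=\tfrac12\,[y^n]\,\langle\chi\rangle ,
\label{gen}
\eeq
where $[y^n]$ takes the Taylor coefficient and the average is in the Fock
vacuum. Apart from counterterms, the operator $\chi$ obeys
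\beq
(\partial^2+\nabla^2)\chi=\tfrac12(\chi^3-\chi).
\label{eom}
\eeq
This equation is solved by iteration, with the interaction switched off as
$t\to+\infty$. Time integrals are therefore done term by term, with the rule
\beq
\partial^{-1}e^{E\tau}=\frac{e^{E\tau}}{E+i0}.
\label{rule}
\eeq

After normal ordering, the solution has the form
\beq
\chi=\sum_{m,l\ge0}g^{m/2+l}\chi_{ml},
\label{ml}
\eeq
where $\chi_{ml}$ contains $m$ oscillators and $l$ loops. Its first term is
Brown's solution,
\beq
\chi_{00}=c=\frac{1+y}{1-y}=-\coth\frac\tau2,\qquad
\partial c=\tfrac12(c^2-1).
\eeq
Every other term obeys a linear equation with the operator
\[
H=-\partial^2+\omega^2+\tfrac32(c^2-1),\qquad \omega^2=1+{\bf k}^2,
\]
where ${\bf k}$ is its total spatial momentum. The homogeneous solutions are
known$^{\cite{v2,smith}}$:
\beq
f_\nu=e^{\nu\tau}(3c^2+6\nu c+4\nu^2-1),\qquad \nu=\pm\omega .
\eeq
As $y\to0$ they tend to $N_\nu e^{\nu\tau}$, with $N_\nu=2(\nu+1)(2\nu+1)$.
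Their Wronskian is
\beq
W=2\omega N_\omega N_{-\omega}=8\omega(\omega^2-1)(4\omega^2-1).
\eeq
Writing $\int_k=\int d^3k/(2\pi)^3$, we have
\beq
\chi_{10}=\int_k e^{i{\bf kx}}\sum_\pm\alpha_\pm({\bf k})f_{\pm\omega},
\qquad
\alpha_+=\frac{a^\dagger_{-\bf k}}{\sqrt{2\omega}N_\omega},\quad
\alpha_-=\frac{a_{\bf k}}{\sqrt{2\omega}N_{-\omega}} .
\eeq
The only nonzero contraction is
\beq
\langle\alpha_-({\bf k})\alpha_+({\bf k}')\rangle
=(2\pi)^3\delta^3({\bf k+k'})/W .
\label{wick}
\eeq

Large $n$ is governed by the singularity at $\tau=0$. The operator $H$ is
even in $\tau$ and behaves there as $-\partial^2+6/\tau^2$. Also
$f_\nu(-\tau)=f_{-\nu}(\tau)$. Hence $f_{\pm\omega}=f^e\pm f^o$, where $f^o$
is odd and of order $\tau^3$, and $f^e$ is even. With $b=\omega^2-\frac12$,
\begin{align}
f^e&=\frac{12}{\tau^2}\left[1-\frac b6\tau^2
+\Big(\frac{b^2}{24}-\frac1{160}\Big)\tau^4
+\Big(\frac{b^3}{144}-\frac b{576}-\frac1{6048}\Big)\tau^6+\dots\right],
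\nonumber\\
c&=-\frac2\tau\left[1+\frac{\tau^2}{12}-\frac{\tau^4}{720}
+\frac{\tau^6}{30240}+\dots\right].
\label{series}
\end{align}

\bigskip\bigskip

We now derive eq.~(\ref{exp}). In ref.~\cite{lib} the leading singularities
were summed by displacing the classical pole, and in ref.~\cite{son} the pole
is bent into a surface. Here its position will be an operator,
\[
h({\bf x})=\sum_{m\ge1}g^{m/2}h_m({\bf x}),
\]
where $h_m$ is independent of $\tau$, normal ordered, and of degree $m$ in
the oscillators. We write
\beq
\chi=U\psi,\qquad U=e^{-h\partial}=\sum_j\frac{(-h)^j}{j!}\,\partial^j .
\label{U}
\eeq

For the moment all momenta, including those in loops, are held fixed as
$\tau\to0$. Each term then has an expansion in powers of $\tau$ and
$\ln(-\tau)$. We say that a series $X$ of the form (\ref{ml}) belongs to the
class $S_a$ if
\[
X_{ml}=O(\tau^{-a-l})\qquad\mbox{for all } m,l .
\]
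A contraction lowers $m$ by two and raises $l$ by one. Thus
$S_aS_{a'}\subset S_{a+a'}$ and $\partial S_a\subset S_{a+1}$. Every term of
a commutator contains a contraction, so ${\rm ad}_hX=[h,X]$ maps $S_a$ into
$S_{a-1}$.

We claim that $h$ can be chosen so that $\psi\in S_1$. Taking $X$ and $Y$ to
be exponentials in $\tau$, one checks the identities
\begin{align}
(UX)(UY)&=U(X*Y),&
X*Y&=\sum_j\frac{{\rm ad}_h^jX}{j!}\,\partial^jY,\label{star}\\
\nabla(UX)&=U({\bf D}X),&
{\bf D}X&=\nabla X-\sum_j\frac{{\rm ad}_h^j\nabla h}{(j+1)!}\,
\partial^{j+1}X .\nonumber
\end{align}
In these sums each additional derivative comes with a commutator. Therefore
$S_a*S_{a'}\subset S_{a+a'}$ and ${\bf D}S_a\subset S_{a+1}$.
Eq.~(\ref{eom}) becomes
\beq
(\partial^2+{\bf D}^2)\psi=\tfrac12(\psi*\psi*\psi-\psi),
\label{psi}
\eeq
and each of its terms, counterterms included, maps $S_1$ into $S_3$.

Proceed by induction on $m+2l$, starting from $\psi_{00}=c$. At a given
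order, move to the right side of eq.~(\ref{psi}) everything built from lower
orders. By the induction hypothesis this gives
\beq
H\left(\psi_{ml}-\delta_{l0}\,h_m\,\partial c\right)=O(\tau^{-3-l}).
\eeq
Variation of parameters shows that the bracket is $O(\tau^{-1-l})$ plus a
homogeneous solution, which is at worst of order $\tau^{-2}$. For $l\ge1$
this is already the required bound. For $l=0$ we use
$\partial c=2/\tau^2+O(1)$ and choose $h_m$ to absorb the $\tau^{-2}$ term.
This proves the claim. It also shows that $h$ is determined by tree graphs
alone.

Holding the loop momenta fixed gives the soft region of each graph. We must
add the regions in which some loop momenta are of order $1/|\tau|\sim n$.
Since all external spatial momenta vanish, the Feynman prescription is
equivalent to a common rotation ${\bf k}\to e^{-i\theta}{\bf k}$ of the loop
momenta. After this rotation no energy denominator $\sum\omega_i-j$ vanishes
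at large momenta, so there are no separate collinear or on-shell regions.

A hard subgraph is expanded in the mass and in the soft spatial momenta. It
then acts as an extra multilinear term in eq.~(\ref{eom}). This term is
invariant under time translations, so $U$ passes through it as in
eq.~(\ref{star}); the check on exponentials is unaffected by a function of
the frequencies. Because the coupling is dimensionless, the term scales as
$\chi^3$ does, up to logarithms, and maps $S_1$ into $S_3$. It also carries
at least one explicit power of $g$, so it does not enter the $l=0$ equations
that fix $h$. Hard regions therefore change neither $h$ nor the conclusion
$\psi\in S_1$.

We can now take the vacuum average of eq.~(\ref{U}). Sorting the Wick
contractions into connected parts gives
\beq
\langle\chi\rangle=e^{\kappa(\partial)}\Psi,\qquad
\kappa(p)=\sum_{j\ge2}\frac{(-p)^j}{j!}\langle h^j\rangle_{\rm conn},\qquad
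\Psi=\sum_{j\ge0}\frac{(-\partial)^j}{j!}\langle h^j\psi\rangle_{\rm conn}.
\eeq
It takes at least $j-1$ contractions to connect $j$ operators, and each
contraction costs a factor $g$. The $g^L$ term of $\kappa(p)$ is thus a
polynomial of degree at most $L+1$. Likewise $\psi_{ml}$ contributes to the
$g^L$ term of $\Psi$ only if $j+l\le L$, so that term is $O(\tau^{-1-L})$.

At each order $\Psi=e^{-\kappa(\partial)}\langle\chi\rangle$ is a power
series in $y$. It is built by solving linear equations whose only singular
point on $|y|=1$ is $y=1$. If such a function is $O((1-y)^{-1-L})$ in a slit
neighborhood of that point, its Taylor coefficients are
$O(n^L)$$^{\cite{fo}}$. Since $\partial y^n=ny^n$, eq.~(\ref{gen}) gives
\[
R_n=e^{\kappa(n)}\Big[1+\sum_{L\ge1}g^L\,O(n^L)\Big].
\]
Its logarithm is eq.~(\ref{exp}), with
\beq
F_L=\frac{(-1)^{L+1}\,2^L}{(L+1)!}\,[g^L]\,
\langle h^{L+1}\rangle_{\rm conn}.
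\label{FL}
\eeq
A redefinition of $\lambda$ changes the $L$-loop term of $\ln R_n$ only by
$O(n^L)$, so the $F_L$ do not depend on it.

At first order, eq.~(\ref{series}) gives
$h_1=-6\int_ke^{i{\bf kx}}(\alpha_++\alpha_-)$. Therefore
\beq
F_1=36\int_k\frac1W=\frac9{4\pi^2}\int_0^\infty
\frac{dk}{\sqrt{1+k^2}\,(4k^2+3)}=\frac{\sqrt3}{8\pi},
\eeq
in agreement with eq.~(\ref{one}).

\bigskip\bigskip

To find $C$ we need $h_2$. Eq.~(\ref{U}) gives
\[
\chi_{20}=\psi_{20}-h_2\,\partial c\;-:\!h_1\partial\psi_{10}\!:
+\;\tfrac12:\!h_1^2\!:\partial^2c .
\]
Here $\psi_{20}=O(\tau^{-1})$, $\psi_{10}$ is regular, and $\partial^2c$ is
odd. So $-2h_2$ is the coefficient of $\tau^{-2}$ in $\chi_{20}$, which obeys
\[
H\chi_{20}=-\tfrac32\,c:\!\chi_{10}^2\!:\ .
\]
Take two oscillators with momenta ${\bf k}_1,{\bf k}_2$ and frequencies
$\nu_i=\pm\omega_i$, and put ${\bf k}_3=-{\bf k}_1-{\bf k}_2$. For the source
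$J=cf_{\nu_1}f_{\nu_2}$,
\beq
H^{-1}J=\frac2{W_3}\left[f_3^e\,\partial^{-1}(f_3^oJ)
-f_3^o\,\partial^{-1}(f_3^eJ)\right].
\label{inv}
\eeq
The source is an odd function plus an even function regular at $\tau=0$. By
parity, a $\tau^{-2}$ term in eq.~(\ref{inv}) can come only from the constant
term of $\partial^{-1}(f_3^oJ)$.

Let $K_{\epsilon_1\epsilon_2\epsilon_3}$ be the constant term of
$\partial^{-1}(cf_{\nu_1}f_{\nu_2}f_{\nu_3})$, with
$\nu_i=\epsilon_i\omega_i$, in its expansion in $\tau$ and $\ln(-\tau)$. Then
\beq
h_2(0)=9\int_{k_1}\int_{k_2}\sum_{\epsilon_1,\epsilon_2}
:\!\alpha_{\epsilon_1}({\bf k}_1)\alpha_{\epsilon_2}({\bf k}_2)\!:
\frac{K_{\epsilon_1\epsilon_2+}-K_{\epsilon_1\epsilon_2-}}{W_3}.
\eeq
The $g^2$ term of $\langle h^3\rangle_{\rm conn}$ is
$\langle h_1h_1h_2+h_1h_2h_1+h_2h_1h_1\rangle$. Each ordering has two
contractions, and eq.~(\ref{wick}) gives
\[
648\int_{k_1}\int_{k_2}
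\frac{(K_{+++}-K_{++-})+(K_{+-+}-K_{+--})+(K_{--+}-K_{---})}{W_1W_2W_3}.
\]
The measure is symmetric in the three momenta. The function $K$, including
the prescription (\ref{rule}), is symmetric in the three frequencies. The
terms of mixed sign therefore cancel, and eq.~(\ref{FL}) becomes
\beq
C=-432\int_{k_1}\int_{k_2}\frac{K_{+++}-K_{---}}{W_1W_2W_3}.
\label{CK}
\eeq

This difference can be found without calculating either term. A polynomial in
$c$ is a linear combination of $1,c,\partial c,\partial^2c,\dots$. With
$E=\omega_1+\omega_2+\omega_3$, integration by parts then gives
\beq
cf_{\omega_1}f_{\omega_2}f_{\omega_3}
=\partial\left[e^{E\tau}Q(c)\right]+r\,e^{E\tau}c
\label{parts}
\eeq
for some polynomial $Q$ and constant $r$. Replacing $\tau$ by $-\tau$,
\beq
cf_{-\omega_1}f_{-\omega_2}f_{-\omega_3}
=\partial\left[e^{-E\tau}Q(-c)\right]+r\,e^{-E\tau}c .
\label{parts2}
\eeq
The two square brackets are mirror images, so they have the same constant
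term. Using $c=1+2\sum_{j\ge1}e^{j\tau}$ in what remains, we obtain
\beq
K_{+++}-K_{---}=2r\left[\frac1E+\sum_{j\ge1}
\Big(\frac1{E+j}+\frac1{E-j-i0}\Big)\right]=2\pi r\cot\pi(E-i0).
\label{cot}
\eeq

To find $r$, take the residue of eq.~(\ref{parts}) at $\tau=0$. The right
side gives $-2r$. On the left, terms with one or three factors $f^o$ are
even, and terms with two are regular. Only $cf_1^ef_2^ef_3^e$ contributes,
and multiplying the series (\ref{series}) gives
\[
\frac r4=3\sum_ib_i^3-3\sum_{i\ne j}b_i^2b_j-2b_1b_2b_3
+\frac32\sum_ib_i^2+\sum_{i<j}b_ib_j+\frac14\sum_ib_i-\frac78 .
\]
On substituting $b_i=s_i+\frac12$, the right side becomes the polynomial $T$
of eq.~(\ref{T}). Hence
\beq
C=-3456\int_{k_1}\int_{k_2}\frac{T\,\pi\cot\pi(E-i0)}{W_1W_2W_3}.
\label{Cmom}
\eeq
After the angular integrations the measure is
$(8\pi^4)^{-1}\prod_i\omega_id\omega_i$ on the region
$\Delta=4|{\bf k}_1\times{\bf k}_2|^2\ge0$. This yields eq.~(\ref{C}).

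Since $\Delta\le4s_is_j$ for $i\ne j$, we have
$|T|\le s_1s_2s_3(52+12/\max s_i)$. It follows that $\rho=O(E-3)$ at
threshold and $\rho=O(E^{-4})$ at infinity. The coefficient $C$ is thus both
infrared and ultraviolet finite.

\bigskip\bigskip

The polynomial $T$ takes both signs, so the positivity of $\rho$ needs an
argument. By symmetry we may restrict eq.~(\ref{rho}) to
$\omega_1\le\omega_2,\omega_3$. We show that the integral is positive at each
fixed $\omega_1$ with $1<\omega_1<E/3$. Put
\[
\Sigma=\omega_2+\omega_3,\quad \xi=\omega_2-\omega_3,\quad
q=\Sigma^2-s_1-4,\quad \eta=s_1/q .
\]
From $\Sigma\ge2\omega_1$ we get $0<\eta\le\frac13$. The relations
$s_2-s_3=\Sigma\xi$ and $2(s_2+s_3)=q+s_1+\xi^2$ give
$\Delta=s_1q-(q+4)\xi^2$. We therefore set
\[
\xi=u\sqrt{\frac{s_1q}{q+4}},\qquad w=1-u^2,\qquad \Delta=s_1qw .
\]
The integrand is even in $u$, and the range is $|u|\le u_0$ for some
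$u_0\le1$. Since $0\le\xi^2\le s_1u^2$,
\begin{align*}
2(1+s_1+s_2+s_3)&>q(1+3\eta),\\
16s_2s_3=4\Delta+(q-s_1+\xi^2)^2&\le q^2(1+\eta w)^2 .
\end{align*}
For $w>0$ these imply
\beq
\frac{-T}{s_1s_2s_3}>8\,\frac{3w-2+5\eta w-2\eta^2w^2}{(1+\eta w)^2}
\ge8(1+\eta w)^2\,\frac{dG}{du},
\label{bound}
\eeq
where
\[
G=\frac{uw}{(1+\eta w)^3},\qquad
\frac{dG}{du}=\frac{3w-2+4\eta w-3\eta w^2}{(1+\eta w)^4}.
\]

The remaining $u$ dependence in eq.~(\ref{rho}) is the factor $1/Z$, with
\[
Z=(4s_2+3)(4s_3+3)=P^2-4\Sigma^2,\qquad
P=\Sigma^2+1-\xi^2\ge q+5+s_1w .
\]
Since $4\Sigma^2/P\le4+4s_1/(q+4)$, we have
\[
\frac ZP\ge q+s_1w-\frac{4s_1}{q+4}\ge\frac{q\,(q+s_1w)}{q+4},
\qquad
\frac{d\ln Z}{dw}=\frac{2s_1q}{q+4}\,\frac PZ\le\frac{2\eta}{1+\eta w}.
\]
So $\mu=(1+\eta w)^2/Z$ is a positive, nonincreasing function of $u$ on
$[0,u_0]$. By eq.~(\ref{bound}), the integral over $u$ strictly exceeds a
positive multiple of
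\[
\int_0^{u_0}\mu\,\frac{dG}{du}\,du
=\mu(u_0)G(u_0)-\int_0^{u_0}G\,\frac{d\mu}{du}\,du\ \ge0 .
\]
This proves that $\rho(E)>0$, and eq.~(\ref{im}) follows.

For orientation, a three-point Gauss rule in $u$ and $|{\bf k}_1|$, worked by
hand, gives $\rho\approx0.018,\ 0.014,\ 0.0070,\ 0.0019$ at $E=3.5,\ 4,\ 5,\ 7$.
These values are close to $0.11(E-3)[2/(E-1)]^5$, which suggests
$C\approx(1+8i)\times10^{-4}$. This estimate has no controlled error, and
nothing else in the paper depends on it.

\bigskip\bigskip

The polynomial $T$ has a simple meaning. The tree amplitude for three
on-shell particles to produce $j$ particles at rest comes from the cubic
vertex $-3\sqrt g\,c$ taken between three incoming waves
$f_{-\omega_i}/N_{-\omega_i}$. We need the $\tau$-independent term of
eq.~(\ref{parts2}), expanded in powers of $y$ at $E=j$. That term is $2r$, so
\beq
{\cal M}_{3\to j}=-6\,j!\left(\frac\lambda2\right)^{(j+1)/2}
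\frac{T}{\prod_i(\omega_i-1)(2\omega_i-1)} .
\label{three}
\eeq
The vanishing of the $2\to j$ amplitudes found in ref.~\cite{smith} thus does
not extend to three incoming particles.

The calculation can be checked in three ways. First, for $j=1$, with the
energies continued to $\sum\omega_i=1$, eq.~(\ref{three}) reduces to
$-6\lambda+18\lambda\sum_i(2\omega_i-1)^{-1}$. This is the sum of the
ordinary contact and exchange graphs for four particles.

Second, ${\rm Im}\,C$ can be recovered from the three-particle cuts. The
amplitude for $\chi$ to create the three intermediate particles has the
leading singularity $2592\,g^{3/2}\tau^{-4}/\prod N_{\omega_i}$, from the
term $-2h^3/\tau^4$ in eq.~(\ref{U}). In eq.~(\ref{gen}), $\tau^{-4}$ becomes
$n^3/12$. Multiplying by the rescattering factor
$-24\sqrt g\,T/\prod N_{-\omega_i}$ and by half the phase space of three
identical particles gives
\[
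-3456\,\lambda^2n^3\sum_j\int_{k_1}\int_{k_2}
\frac{T\,\pi\delta(E-j)}{W_1W_2W_3},
\]
in agreement with eq.~(\ref{Cmom}).

Third, at small momenta the integrand of eq.~(\ref{Cmom}) is the symmetrized
form of
\[
\frac{18}{s_1(s_1+s_2+s_3)}-\frac9{2s_1s_2}.
\]
This should follow from second-order perturbation theory for nonrelativistic
bosons with the pair potential $V\delta^3({\bf x})$. The threshold amplitude
${\cal M}_{2\to2}=24\lambda$ fixes $V=-3\lambda$. There are about $n^3$
ordered choices of two pairs with one particle in common, and each
contributes $2V^2/[s_1(s_1+s_2+s_3)]$. Taking the logarithm subtracts
$V^2/(2s_1s_2)$ for each. Both terms are reproduced.

The same steps apply to unbroken symmetry, again with unit mass. The right
side of eq.~(\ref{eom}) is then $\frac12\chi^3+\chi$, the number $n$ is odd,
and
\begin{gather*}
c=-\frac2{\sinh\tau},\qquad
f_\nu=4e^{\nu\tau}(3\coth^2\tau-3\nu\coth\tau+\nu^2-1),\\
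W=32\,\omega(\omega^2-1)(\omega^2-4).
\end{gather*}
The leading poles of $c$ and $f_\nu$ are as before, and $y=\pm1$ contribute
equally. So eqs.~(\ref{FL}) and (\ref{CK}) hold for the ratio to the tree
amplitude. Since $c=4\sum_{j\ {\rm odd}}e^{j\tau}$, the cotangent in
eq.~(\ref{cot}) is replaced by $-\tan(\pi E/2)$. Evaluating the residue $r$
gives
\beq
C_{\rm unbroken}=\frac{27}{2048\pi^3}\int_{\omega_i\ge1,\ \Delta\ge0}
d^3\omega\,
\frac{16s_1s_2s_3-3\Delta(s_1+s_2+s_3-2)}{\prod_is_i(s_i-3-i0)}\,
\tan\frac{\pi(E-i0)}2 .
\eeq
In this theory the first check gives $-6\lambda$, as it should.

\bigskip\bigskip

Eq.~(\ref{im}) contradicts the conclusion of ref.~\cite{v3}, and the source
of the disagreement can be located. That argument identifies the generating
function with the real mean field of a Euclidean kink, which it takes to be a
series in integer powers of $e^\tau$. Shift $\tau$ by $i\pi$, so that
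$c=-\tanh(\tau/2)$. By eq.~(\ref{parts2}), the Euclidean two-loop graph with
three parallel lines contains $r$ times the integral
\[
\int_\tau^\infty e^{-E\tau'}c\,d\tau'
=\frac{e^{-E\tau}}E+2\sum_{j\ge1}\frac{(-1)^je^{(j-E)\tau}}{E-j}
-\frac{2\pi}{\sin\pi E},\qquad \tau<0 .
\]
The other ends of the three lines supply a factor $e^{E\tau}$. The last term
then becomes a continuous superposition of powers $e^{E\tau}$, which does not
belong to the generating function. It cancels the poles of the power series
at integer $E$. In this way the Euclidean field stays real while the
amplitudes do not. No such term occurs at one loop, which is why
eq.~(\ref{one}) is real. Our result concerns large $n$, and it does not
decide the separate assertion of ref.~\cite{v3} that the $2\to3$ amplitude
vanishes at threshold.

The term $C\lambda^2n^3$ is of order one when $n\sim\lambda^{-2/3}$. With it
included, the first omitted terms in $\ln R_n$ are of order $\lambda^2n^2$
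and $\lambda^3n^4$, which stay small for $n\ll\lambda^{-3/4}$.
Eq.~(\ref{FL}) expresses every higher coefficient through the tree-level
operators $h_m$, but we have not evaluated them beyond $F_2$.

\end{document}
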